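\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\So}{\mathcal S^1}
\newcommand{\GL}{G\!L_\e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\fla}{\stackrel{\mathrm{flat}}{\rightarrow}}
\newcommand{\Ad}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Nn}{\mathsf N}
\newcommand{\fq}{f^{\mathrm{qc}}}
\newcommand{\Log}{|\log\e|}

\title[Topological singularities in heterogeneous media]{Topological singularities in heterogeneous media: general integrands, renormalized energy and random coefficients}
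\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study planar Ginzburg-Landau energies whose gradient term is a heterogeneous integrand with quadratic growth. With no further assumption, we show that a vortex of degree $z$ costs at least $|z|$ times the least energy of a unit vortex of the same sign, up to a bounded error, and that the excess diverges if $|z|\ge2$. For periodic two-homogeneous integrands we deduce the $\Gamma$-limit in the $\Log$ scaling, for every ratio between the period $\delta$ and the coherence length $\e$. A critical regime $\delta\sim\e$ appears, and for discontinuous integrands the limit may exist only along subsequences. When the effective density does not depend on the phase, as for measurable scalar coefficients, we obtain the next term of the expansion, which is the renormalized energy of the effective medium. Finally, we prove that the formula known for periodic scalar coefficients holds for random ones with finite range of dependence, and fails for some stationary ergodic ones.

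\vskip5pt\noindent
\textsc{AMS subject classifications:} 49J45, 35Q56, 35B27, 74Q05.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Vortices in superconductors and in spin systems, like screw dislocations in crystals, are point defects with an integer charge, and the Ginzburg-Landau (GL) functional is the reference variational model for them. In a homogeneous isotropic medium its behavior for small coherence length $\e$ is known up to $o(1)$. Each vortex costs a multiple of $\Log$ \cite{BBH,J,S,JS,ABO}, charges other than $\pm1$ are excluded at the next order, and the positions are governed by a renormalized energy \cite{BBH,AP}. We investigate how much of this picture survives in a heterogeneous and anisotropic medium.

Let $\Omega\subset\R^2$ be a bounded open set with Lipschitz boundary. We consider
$$
\GL(v;U):=\int_U e_\e(v)\ud x,\qquad e_\e(v):=f_\e(x,\nabla v)+\frac1{\e^2}(1-|v|^2)^2,\qquad v\in H^1(U;\R^2),
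$$
where $f_\e:\R^2\times\R^{2\times2}\to[0,+\infty)$ are Carath\'eodory functions such that, for fixed $0<\alpha\le\beta$,
\begin{equation}\label{G}\tag{\bf G}
\alpha|M|^2\le f_\e(x,M)\le\beta|M|^2 .
\end{equation}
If $\GL(v_\e;\Omega)\le C\Log$, then by \cite{JS,ABO} the Jacobians satisfy $Jv_\e\fla\pi\mu$ along a subsequence, where $\mu=\sum_{i=1}^nz_i\delta_{x_i}$ with distinct $x_i\in\Omega$ and $z_i\in\Z\setminus\{0\}$. We denote by $X(\Omega)$ the set of such measures and by $\mu^\pm$ the positive and negative parts of $\mu$. All $\Gamma$-limits of $\GL$ refer to this convergence.

The medium is \emph{periodic} if $f_\e(x,M)=f(x/\delta_\e,M)$, where $\delta_\e\to0$ and
\begin{align}
&f(\cdot,M)\text{ is $(0,1)^2$-periodic},\label{P}\tag{\bf P}\\
&f(y,tM)=t^2f(y,M)\quad\text{for all }t\in\R.\label{H}\tag{\bf H}
\end{align}
In this case we always assume, as we may up to subsequences, the existence of
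$$
\kappa:=\lim_{\e\to0}\frac{\delta_\e}\e\in[0,+\infty],\qquad \lambda:=\lim_{\e\to0}\min\Big\{1,\frac{|\log\delta_\e|}{\Log}\Big\}.
$$
For $f(y,M)=a(y)|M|^2$, Alicandro, Braides, Cicalese, De Luca and Piatnitski \cite{ABCDP} identified the $\Gamma$-limit of $\GL/\Log$ as
\begin{equation}\label{old}
2\pi\Big(\lambda\sqrt{\det\A}+(1-\lambda)\operatorname{ess\,inf}a\Big)|\mu|(\Omega),
\end{equation}
where $\A$ is the homogenized matrix of $a$. For general $f$ they obtained the $\Gamma$-limit in the core-radius approach when $\delta_\e\lesssim\e$. Its density is built on the tangential homogenization $T\!f_{\hom}$ of \cite{BM}, through a relaxation over all splittings of the degree. Among the problems they leave open are the GL functional with a general integrand, the renormalized energy, and random media. These three problems are the subject of the present paper.

Our starting point is to compare an arbitrary configuration with the best single vortex that the medium allows. Let $v_y^\pm(x):=\big(\frac{x-y}{|x-y|}\big)^{\pm1}$, in complex notation, and for a ball $B$ with center $y$ set
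$$
\gamma_\e^\pm(B):=\inf\{\GL(v;B):\ v=v^\pm_y\text{ on }\partial B\}.
$$
The following result, proved in Section \ref{s:liminf}, requires no periodicity, continuity, convexity or symmetry.

\begin{theorem}\label{tA}
Assume \eqref{G}. Let $B$ be a ball with center $x_0$, let $Jv_\e\fla\pi z\delta_{x_0}$ in $B$ with $z\in\Z\setminus\{0\}$, and let $\pm$ be the sign of $z$. Then
$$
\liminf_{\e\to0}\big(\GL(v_\e;B)-|z|\gamma^\pm_\e(B)\big)\ \ge\
\begin{cases}-C_0&\text{if }|z|=1,\\ +\infty&\text{if }|z|\ge2,\end{cases}
$$
where $C_0$ depends only on $\alpha$ and $\beta$.
\end{theorem}

We turn to periodic media. Heuristically, at distance $r$ from a vortex the modulus can oscillate with period $\delta_\e$ and amplitude $\delta_\e/r$. Such oscillations change the gradient term by a quantity of order $r^{-2}$, and their potential energy has order $\kappa^2r^{-2}$. They are useless if $f=a|M|^2$, but not in general. Accordingly, for $k\in[0,+\infty]$, $s\in\So$ and $\xi\in\R^2$ we define
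\begin{equation}\label{hk}
h_k(s,\xi):=\inf_{N\in\mathbb N}\ \inf_{\phi\in H^1_0((0,N)^2;\C)}\frac1{N^2}\int_{(0,N)^2}\Big(\fq\big(y,s(\iota\xi+\nabla\phi)\big)+4k^2(\operatorname{Re}\phi)^2\Big)\ud y .
\end{equation}
Here $\fq$ is the quasiconvex envelope of $f$, matrices are seen as pairs of complex columns, and for $k=+\infty$ the last term is replaced by the constraint $\operatorname{Re}\phi=0$. Thus $h_0$ is the unconstrained homogenized density and $h_\infty$ is the tangential homogenization of $\fq$. For such a density $h$, the cost of a unit vortex is (see \cite[Proposition 2.1]{ABCDP})
$$
\psi^\pm(h):=\lim_{R\to+\infty}\frac1{\log R}\inf\Big\{\int_{B_R\setminus B_1}h(v,j(v))\ud x:\ v\in H^1(B_R\setminus \overline B_1;\So),\ \deg v=\pm1\Big\},
$$
where $j(v)$ is the gradient of the phase. To describe the scales below the period, let $\Sigma^\pm(\eta)$ be the value of $\gamma^\pm(B_4)$ for the unscaled medium $f(x,M)$ and coherence length $\eta<1$, and let $\Sigma^\pm(\eta):=0$ for $\eta\ge1$. We write $\gamma_\e^\pm:=\gamma^\pm_\e(B_1)$.

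\begin{theorem}\label{tB}
Let the medium be periodic, with $f$ satisfying \eqref{P}, \eqref{G}, \eqref{H}.
\begin{itemize}
\item[(i)] $\gamma^\pm_\e=\lambda\psi^\pm(h_\kappa)\Log+\Sigma^\pm(\e/\delta_\e)+o(\Log)$.
\item[(ii)] The functionals $\GL(\cdot;\Omega)/\Log$ $\Gamma$-converge if and only if the limits $c^\pm:=\lim_{\e\to0}\gamma^\pm_\e/\Log$ exist. The $\Gamma$-limit is then $c^+\mu^+(\Omega)+c^-\mu^-(\Omega)$.
\item[(iii)] If $\lambda=1$, then $c^\pm=\psi^\pm(h_\kappa)$. If $f$ is continuous, then for every $\lambda\in[0,1]$
$$
c^\pm=\lambda\psi^\pm(h_\kappa)+(1-\lambda)\min_y\psi^\pm(h^y),\qquad h^y(s,\xi):=\fq(y,\iota s\xi).
$$
\end{itemize}
\end{theorem}

No relaxation over the degree is needed, and we show that the same is true in the core-radius approach (Remark \ref{r:Psi}). The limit may depend strictly on $\kappa$ and differ from the core-radius one (Example \ref{x:crit}). The continuity assumption in (iii) cannot be dropped, since for a measurable matrix-valued coefficient the $\Gamma$-limit need not exist (Example \ref{x:non}).

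The next term of the expansion can be identified when $h_\kappa(s,\xi)=h(\xi)$ does not depend on $s$. This holds whenever $f(y,sM)=f(y,M)$ for all $s\in\So$, and so for $f=a(y)|M|^2$ with any measurable $a$ and any $\delta_\e\to0$. In this case $\Nn(x):=h(x^\perp)^{1/2}$ is a norm, and we denote its balls by $D_r(y)$. Set $\psi:=2\pi^2/|D_1|$, and let $\vartheta\in\R/2\pi\Z$ be the angular variable with $\nabla\vartheta=\frac\psi{2\pi}\,x^\perp/\Nn(x)^2$ and $\vartheta(1,0)=0$. The \emph{core energies} are
$$
\hat\gamma^\pm_\e:=\inf\{\GL(v;D_1):\ v=e^{\pm\iota\vartheta}\text{ on }\partial D_1\},
$$
and they differ from $\gamma_\e^\pm$ by $O(1)$. For $\mu=\sum_{i=1}^nz_i\delta_{x_i}$ with $|z_i|=1$ let $\Omega_\rho:=\Omega\setminus\bigcup_i\overline D_\rho(x_i)$. The \emph{renormalized energy} is
$$
\mathbb W(\mu):=\inf_v\W(v),\qquad \W(v):=\lim_{\rho\to0}\Big(\int_{\Omega_\rho}h(j(v))\ud x-n\psi|\log\rho|\Big),
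$$
where $v$ ranges over the maps that belong to $H^1(\Omega_\rho;\So)$ for all $\rho>0$ and have degree $z_i$ around $x_i$.

\begin{theorem}\label{tC}
Under the assumptions of Theorem \ref{tB}, let $\mu=\sum_{i=1}^nz_i\delta_{x_i}\in X(\Omega)$.
\begin{itemize}
\item[(i)] The $\Gamma$-liminf and the $\Gamma$-limsup at $\mu$ of $\GL(\cdot;\Omega)-\mu^+(\Omega)\gamma_\e^+-\mu^-(\Omega)\gamma^-_\e$ are finite if $|z_i|=1$ for all $i$, and equal $+\infty$ otherwise.
\end{itemize}
If $h_\kappa$ does not depend on $s$ and $|z_i|=1$ for all $i$, then the following statements hold.
\begin{itemize}
\item[(ii)] ($\Gamma$-liminf inequality) If $Jv_\e\fla\pi\mu$, then
$$\liminf_{\e\to0}\big(\GL(v_\e;\Omega)-\mu^+(\Omega)\hat\gamma_\e^+-\mu^-(\Omega)\hat\gamma^-_\e\big)\ge\mathbb W(\mu).$$
\item[(iii)] ($\Gamma$-limsup inequality) There exist $v_\e$ with $Jv_\e\fla\pi\mu$ and
$$\limsup_{\e\to0}\big(\GL(v_\e;\Omega)-\mu^+(\Omega)\hat\gamma_\e^+-\mu^-(\Omega)\hat\gamma^-_\e\big)\le\mathbb W(\mu).$$
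\end{itemize}
\end{theorem}

For $f=a|M|^2$ one has $h_k=\langle\A\xi,\xi\rangle$ for all $k$. Then $\mathbb W$ is $\sqrt{\det\A}$ times the classical renormalized energy of $\int|\nabla v|^2$ with natural boundary conditions, computed in the variables $\sqrt{\det\A}\,\A^{-1/2}x$. In the setting of \eqref{old}, therefore, the accuracy improves from $o(\Log)$ to $o(1)$ with no additional hypothesis.

In a random medium a vortex can move to the most favorable of about $\delta_\e^{-2}$ cells, so that rare events matter.

\begin{theorem}\label{tD}
Let $a:\R^2\to[\alpha,\beta]$ be a jointly measurable $\Z^2$-stationary random field with finite range of dependence and homogenized matrix $\A$, and let $f_\e(x,M)=a(x/\delta_\e)|M|^2$. Almost surely, for every $\delta_\e\to0$ such that $\lambda$ exists, $\GL(\cdot;\Omega)/\Log$ $\Gamma$-converges to \eqref{old}, the essential infimum being taken in both $y$ and the random parameter. There are stationary ergodic fields for which this is false for $\delta_\e=\e^\lambda$ and every $\lambda\in(0,1]$.
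\end{theorem}

The main new tool is Lemma \ref{l:split}. It cuts the \emph{range} of the phase of a map of degree $z$ into windows, and produces a map of degree $\pm1$ with strictly less than the fraction $1/|z|$ of the energy. It takes the place of the identity that makes the cost quadratic in the degree for isotropic energies. We combine it with the ball construction of \cite{J,S}. The filling of balls of degree zero, the grouping of vortices by scales and the change of boundary data on annuli are adapted from \cite{ABCDP}. The scheme of the second-order analysis goes back to \cite{BBH,AP}.

The closest earlier result at second order that we know is due to Dos Santos \cite{DS}. It concerns minimizers of a model with a two-valued periodic pinning term and $\delta_\e\gg\e$, for which it gives vortices of degree one and a homogenized limit equation. Pinning terms with $\delta_\e\ll\e$, including random ones, are studied in \cite{DRS}, and the stochastic homogenization of manifold-valued maps of finite energy in \cite{BR}. Homogeneous anisotropic energies with boundary data of negative degree are studied in \cite{GMS}; see Remark \ref{r:dir}.

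Some questions remain open. When $h_\kappa$ depends on $s$, we determine the energy only up to $O(1)$. The numbers $\hat\gamma_\e^\pm$, which do not depend on $\Omega$ or $\mu$, are evaluated only at leading order. In the random case we treat only scalar coefficients and the first order.

\section{Notation and preliminary results}

\noindent{\bf Basic notation.} We identify $\R^2$ with $\C$ and write $\iota$ for the imaginary unit, $x^\perp=\iota x$ and $Q=(0,1)^2$. A matrix is a pair of complex columns, so that $\iota s\xi=s^\perp\otimes\xi$ for $s\in\So$ and $\xi\in\R^2$. For a ball $B$, $r(B)$ is its radius and $tB$ is the concentric ball of radius $t\,r(B)$. We set $A_{r,R}(y):=B_R(y)\setminus\overline B_r(y)$ and $\ell(A_{r,R}(y)):=\log\frac Rr$. Constants $C$ may change from line to line and never depend on $\e$.

\medskip
\noindent{\bf Jacobian, current and degree.} We set $Jv:=\det\nabla v$ and $j(v):=v^1\nabla v^2-v^2\nabla v^1$, so that $2Jv=\operatorname{curl}j(v)$. The flat norm on $U$ is the dual norm of $C^{0,1}_c(U)$, and
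\begin{equation}\label{jac}
\|Jv-Jw\|_{\rm flat}\le C\|v-w\|_2(\|\nabla v\|_2+\|\nabla w\|_2)
\end{equation}
(see \cite[Lemma 1.1]{ABCDP}). By \eqref{G} and \cite{JS,ABO}, if $Jv_\e\fla\pi\mu$ in $U$, then $\liminf\GL(v_\e;U)/\Log\ge2\pi\alpha|\mu|(U)$. In particular $\mu$ vanishes on open sets where the energy stays bounded. Since the convergence is metrizable, a given bound on a $\Gamma$-limit can be proved along a subsequence of an arbitrary sequence $\e\to0$.

An $H^1$ map with $\frac12\le|v|\le\frac32$ has an $H^1$ phase on simply connected Lipschitz domains. On an annulus it has a degree, which is stable under weak $H^1$ convergence within this class.

\medskip
\noindent{\bf Relaxation and equi-integrability.} If $f$ satisfies \eqref{P}, \eqref{G}, \eqref{H}, then so does $\fq$, and
\begin{equation}\label{lip}
|\fq(y,M)-\fq(y,M')|\le C(|M|+|M'|)|M-M'| .
\end{equation}
The integral of $\fq$ is weakly lower semicontinuous in $H^1$, and it is the relaxation of the integral of $f$, also under Dirichlet conditions \cite{AF,Da}. By \eqref{jac}, replacing $f$ with $\fq$ changes neither $\gamma_\e^\pm(B)$, nor $\hat\gamma^\pm_\e$, nor the $\Gamma$-limits. In Sections \ref{s:hom}--\ref{s:ren} we therefore assume $f=\fq$.

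We also use the decomposition lemma \cite[Lemma 1.2]{FMP}: if $\phi_n\rightharpoonup0$ in $H^1$ of a square, then along a subsequence there are $\phi_n'\rightharpoonup0$ with $|\nabla\phi_n'|^2$ equi-integrable and $|\{\phi'_n\ne\phi_n\}|\to0$.

\section{The energy of a singularity on annuli}

In this section and in the next two we assume only \eqref{G}. Given $\tau\in(0,\frac12]$, an annulus $A$ and $z\in\Z$, we set
$$
\Ad^z(A):=\{w\in H^1(A;\C):\ ||w|-1|\le\tau,\ \deg w=z\},\qquad m^z_\e(A):=\inf_{w\in\Ad^z(A)}\GL(w;A),
$$
and $m_\e^\pm:=m_\e^{\pm1}$. By \eqref{G},
\begin{equation}\label{mb}
\tfrac\pi2\alpha z^2\ell(A)\le m_\e^z(A)\le2\pi\beta z^2\ell(A).
\end{equation}
Extending a competitor by a standard vortex, and interpolating the phase near $\partial B$, we obtain
\begin{equation}\label{mono}
\gamma^\pm_\e(B)\le\gamma_\e^\pm(B')+2\pi\beta\log\frac{r(B)}{r(B')}+C\qquad\text{if }B'\subset\tfrac12B .
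\end{equation}
Moreover $\gamma^\pm_\e(B)\le2\pi\beta\log(r(B)/\e)+C$ if $r(B)\ge\e$. The first lemma is a variant of \cite[Lemma 3.1]{ABCDP}.

\begin{lemma}\label{l:glue}
Let $\Lambda\ge2\pi\beta$. There is $C=C(\alpha,\beta,\Lambda)$ such that the following holds for $A=A_{r,R}(y)$.
\begin{itemize}
\item[(i)] $\gamma^\pm_\e(B_R(y))\le\gamma^\pm_\e(B_r(y))+m^\pm_\e(A)+C$, and for $r<t<R$
$$0\le m^\pm_\e(A)-m_\e^\pm(A_{r,t}(y))-m_\e^\pm(A_{t,R}(y))\le C.$$
\item[(ii)] If $w\in H^1(B_R(y);\C)$ restricts to an element of $\Ad^{\pm1}(A)$, then
$$\GL(w;A)\ge\Lambda\ell(A)-C\qquad\text{or}\qquad\GL(w;B_R(y))\ge\gamma^\pm_\e(B_R(y))-C.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $y=0$ and $w\in\Ad^{\pm1}(A)$. For (i) it suffices to find $\hat w\in\Ad^{\pm1}(A)$, equal to $v_0^\pm$ on $\partial A$, with $\GL(\hat w;A)\le\GL(w;A)+C$. Discarding a null set of radii, call $\rho\in(2r,R/2)$ good if $\rho\int_{\partial B_\rho}e_\e(w)\le\Lambda$. If almost no radius is good, the first alternative in (ii) holds, and we take $\hat w=v_0^\pm$.

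Otherwise choose good radii $\rho_1\le\rho_2$ such that almost every good radius lies in $(\rho_1/2,2\rho_2)$. On $\partial B_{\rho_2}$ write $w=\varrho e^{\iota\varphi}v_0^\pm$, with the mean of $\varphi$ in $[0,2\pi)$; then $|\varphi|\le C$. Extend $\varrho$ and $\varphi$ as functions of the angle, and multiply $\varrho-1$ and $\varphi$ by the affine function of $|x|$ that equals $1$ at $\rho_2$ and $0$ at $2\rho_2$. This connects $w$ to $v_0^\pm$ in $A_{\rho_2,2\rho_2}$ with energy at most $C$. In $A_{2\rho_2,R}$ we use $v_0^\pm$, whose energy is at most
$$2\pi\beta\log\frac R{2\rho_2}\le\GL(w;A_{2\rho_2,R})+C.$$
This proves the second alternative in (ii). The same construction inside $B_{\rho_1}$ gives $\hat w$.
\end{proof}

\begin{lemma}\label{l:split}
There exist $\tau_0\in(0,\frac12]$ and $c_0>0$, depending only on $\alpha$ and $\beta$, such that for all $\tau\le\tau_0$, all annuli $A$ and all $z$ with $|z|\ge2$ and sign $\pm$,
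$$
m^z_\e(A)\ge|z|\big(m^\pm_\e(A)+c_0\ell(A)\big).
$$
\end{lemma}

\begin{proof}
Let $d:=|z|$ and $w=\varrho e^{\iota u}\in\Ad^z(A)$. The phase increases by $2\pi z$ around the annulus. Hence $u$ is a well-defined $H^1$ map into the circle $\mathbb T:=\R/2\pi d\Z$, and as such it has degree $\pm1$.

Fix $b\in(0,\frac12)$, let $\tau\le b^2$, and set $I:=[0,2\pi-b]\subset\mathbb T$. Define $\chi:\mathbb T\to\R/2\pi\Z$ by $\chi(t)=t$ on $I$, and by letting $\chi$ increase affinely from $2\pi-b$ to $2\pi$ on $[2\pi-b,2\pi d]$. Then $\chi$ has degree one, and $|\chi'|\le b/(\pi d)$ outside $I$. Let $\zeta:\mathbb T\to[0,1]$ equal $1$ on $I$, vanish outside the $b^2$-neighborhood $I'$ of $I$, and satisfy $|\zeta'|\le b^{-2}$. For $t\in\mathbb T$ set
$$
w_t:=\big(1+\zeta(u-t)(\varrho-1)\big)\,e^{\iota(t+\chi(u-t))}\in\Ad^{\pm1}(A).
$$
Where $u-t\in I$ we have $w_t=w$. Everywhere, $|w_t|$ lies between $1$ and $\varrho$, and $|\zeta'||\varrho-1|\le1$. Also $|\nabla\varrho|^2+|\nabla u|^2\le Ce_\e(w)$. Therefore, almost everywhere and with $C=C(\alpha,\beta)$,
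$$
e_\e(w_t)\le\begin{cases}e_\e(w)&\text{where }u-t\in I,\\ Ce_\e(w)&\text{where }u-t\in I'\setminus I,\\ Cb^2d^{-2}e_\e(w)&\text{elsewhere}.\end{cases}
$$
For each $x$, the first two cases occur for sets of $t$ of measure $2\pi-b$ and $2b^2$, respectively. Integrating in $x$ and $t$ gives
$$
d\,m^\pm_\e(A)\le\frac1{2\pi}\int_{\mathbb T}\GL(w_t;A)\ud t\le\Big(1-\frac b{2\pi}+Cb^2\Big)\GL(w;A).
$$
Choose $b$ so that the last factor is at most $1-\frac b{4\pi}$, and set $\tau_0:=b^2$. Then $m^z_\e(A)\ge d\,m_\e^\pm(A)+\frac b{4\pi}m^z_\e(A)$, and \eqref{mb} concludes the proof.
\end{proof}

From now on $\tau\le\tau_0$.

\begin{remark}\label{r:Psi}
The same proof applies to $\So$-valued maps and to densities $h(v,j(v))$ with quadratic bounds. It shows that the asymptotic cost of degree $z$ is at least $|z|\psi^\pm(h)$. Hence the relaxed density $\Psi$ of \cite[Section 2]{ABCDP} is simply $\Psi(z;h)=z^+\psi^+(h)+z^-\psi^-(h)$.
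\end{remark}

\section{The ball construction}

The next lemma removes, at a bounded cost, all defects except a bounded number of small balls of nonzero degree.

\begin{lemma}\label{l:ball}
Let $V\Subset U$ be bounded open sets and $p\in(0,1)$. Let $\GL(v_\e;U)\le K_\e$, with $1\le K_\e\le C\Log$. For small $\e$ there exist $\tilde v_\e\in v_\e+H^1_0(U;\C)$, with $\tilde v_\e-v_\e\to0$ in $L^2$, and disjoint closed balls $B^l\subset U$, with centers $y^l_\e$, radii at most $\e^p$ and degrees $d^l_\e:=\deg(\tilde v_\e,\partial B^l)\ne0$, such that
\begin{itemize}
\item[(i)] $||\tilde v_\e|-1|\le\tau$ in $V\setminus\bigcup_lB^l$;
\item[(ii)] $\sum_l(d^l_\e)^2\le C_pK_\e/\Log$ and $\GL(\tilde v_\e;U)\le\GL(v_\e;U)+C_pK_\e/\Log$;
\item[(iii)] $Jv_\e-\pi\sum_ld^l_\e\delta_{y^l_\e}\fla0$ in $V$.
\end{itemize}
\end{lemma}

\begin{proof}
By density we may assume that $v_\e$ is smooth inside $U$. Let $V\Subset V'\Subset U$. By \cite[Proposition 4.8]{SS}, the set $\{||v_\e|-1|\ge\tau\}\cap\overline{V'}$ is covered by finitely many disjoint closed balls, each meeting it, of total radius at most $C\tau^{-2}\e K_\e$.

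We let these balls grow and merge as in \cite[Theorem 4.2]{SS}. This gives families $\mathcal B(t)$ of disjoint closed balls whose unions increase with $t$ and whose total radius grows by the factor $e^t$. Apart from finitely many merging times, each ball expands concentrically at this rate. Up to the time $T:=\frac{1-p}2\Log$ the total radius is at most $\e^p$, so the balls lie in $U$. The annuli they sweep are disjoint, whence
$$
\int_0^T\sum_{B\in\mathcal B(t)}r(B)\int_{\partial B}e_\e(v_\e)\ud\mathcal H^1\ud t\le K_\e .
$$
Choose $t>0$ at which the sum is at most $K_\e/T$, and keep only the balls that meet $\overline V$. They lie in $V'$, so $v_\e=\varrho e^{\iota u}$ with $|\varrho-1|\le\tau$ on their boundaries. We call $B^l$ those of nonzero degree. The first bound in (ii) follows from $r(B)\int_{\partial B}|\nabla v_\e|^2\ge\frac\pi2\deg(v_\e,\partial B)^2$.

In a ball $B$ of degree zero we replace $\varrho$ and $u$ by the harmonic extensions of their traces. This preserves $|\varrho-1|\le\tau$. A harmonic function $g$ satisfies $\int_B|\nabla g|^2\le r(B)\int_{\partial B}|\partial_{\rm tan}g|^2$ and $\int_Bg^2\le r(B)\int_{\partial B}g^2$. Hence the new energy in $B$ is at most $Cr(B)\int_{\partial B}e_\e(v_\e)$, which proves (i) and (ii). The modified set has vanishing measure and the maps are bounded in $L^4$, so $\tilde v_\e-v_\e\to0$ in $L^2$. Finally, the Jacobian estimate \cite[Theorem 6.1]{SS} bounds the flat norm in (iii) by $C\e^p\Log$.
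\end{proof}

\section{General $\Gamma$-liminf inequality}\label{s:liminf}

We prove Theorem \ref{tA} together with the following estimate, valid under the same assumptions and for every $\tau\le\tau_0$:
\begin{equation}\label{path}
\GL(v_\e;B)\ge\inf_{y\in B}m^\pm_\e(A_{\e,1}(y))-o(\Log).
\end{equation}

\begin{proof}[Proof of Theorem \ref{tA} and of \eqref{path}]
We treat $z>0$; the other case is identical. We argue along a subsequence of an arbitrary sequence, and until the last step the constants may depend on it. We may assume $\GL(v_\e;B)\le(2\pi\beta z+1)\Log$, since otherwise all claims are trivial.

\emph{Step 1: clusters.} Fix $p\in(0,1)$ with $c_0p>2\pi\beta(1-p)$, and apply Lemma \ref{l:ball} with $U=B$ and $V=\frac12B$. We may assume that the number of balls and their degrees are constant, and that their centers converge. Choose $\rho>0$ such that $B_{2\rho}(x_0)\subset V$ and $\overline B_{2\rho}(x_0)$ contains no limit of centers other than $x_0$. We retain only the centers $y^l$ that tend to $x_0$. By Lemma \ref{l:ball}(iii), their degrees add up to $z$.

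We may also assume that all ratios among $\e^p$ and the distances $|y^l-y^{l'}|$ converge in $[0,+\infty]$. Then there are a constant $T\ge1$ and scales
$$
\e^p=s_0\ll s_1\ll\dots\ll s_L\ll s_{L+1}:=\rho
$$
with the following property. All distances are at most $Ts_L$, and for every $k\le L$ each distance is either at most $Ts_k$ or at least $s_{k+1}/T$. So $|y^l-y^{l'}|\le Ts_k$ is an equivalence relation, and we call its classes the \emph{clusters of level $k$}. There is only one cluster of level $L$.

Set $r_k:=4Ts_k$, $R_k:=s_{k+1}/(4T)$ and $\ell_k:=\log(R_k/r_k)$. Then $\ell_k\to+\infty$ and $\sum_k\ell_k=p\Log+O(1)$. For a cluster $c$ of level $k$, let $z_c$ be its total degree, let $y_c$ be one of its points, and put
$$
B_c:=B_{R_k}(y_c),\qquad B_c':=B_{r_k}(y_c),\qquad A_c:=B_c\setminus\overline{B'_c}.
$$
Then $\tilde v_\e\in\Ad^{z_c}(A_c)$. If $k\ge1$, the balls $B_{c'}$ of the clusters $c'\subset c$ of level $k-1$ are disjoint, lie in $\frac12B'_c$, and have radii comparable to $r_k$.

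\emph{Step 2: induction on the level.} Let $g_{-1}:=-2\pi\beta(1-p)\Log$ and $g_k:=\min\{0,g_{k-1}+c_0\ell_k\}$. We claim that every cluster of level $k$ satisfies
\begin{align}
\GL(\tilde v_\e;B_c)&\ge z_c\big(\gamma^+_\e(B_c)+g_k\big)-C&&\text{if }z_c\ge1,\label{ind1}\\
\GL(\tilde v_\e;B_c)&\ge z_c\big(\gamma^+_\e(B_c)+g_{k-1}+c_0\ell_k\big)-C&&\text{if }z_c\ge2.\label{ind2}
\end{align}
Let $z_c\ge1$, and assume \eqref{ind1} at the lower levels. We first show that
\begin{equation}\label{inner}
\GL(\tilde v_\e;B'_c)\ge z_c\big(\gamma^+_\e(B'_c)+g_{k-1}\big)-C .
\end{equation}
If $k=0$, the right-hand side is bounded above, because $\gamma^+_\e(B_c')\le2\pi\beta\log(r_0/\e)+C$. If $k\ge1$, we may assume that $\gamma^+_\e(B'_c)+g_{k-1}\ge0$. We then sum \eqref{ind1} over the subclusters of positive degree. Their degrees add up to at least $z_c$, and $\gamma_\e^+(B_{c'})\ge\gamma_\e^+(B'_c)-C$ by \eqref{mono}. This gives \eqref{inner}.

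Next consider the inequality
\begin{equation}\label{outer}
\GL(\tilde v_\e;A_c)\ge z_c\big(m^+_\e(A_c)+c_0\ell_k\big)-C .
\end{equation}
Whenever it holds, \eqref{inner} and Lemma \ref{l:glue}(i) yield the inequality in \eqref{ind2}, and hence \eqref{ind1}. For $z_c\ge2$ it holds by Lemma \ref{l:split}. For $z_c=1$ we apply Lemma \ref{l:glue}(ii) with $\Lambda=2\pi\beta+c_0$. The first alternative gives \eqref{outer}, by \eqref{mb}. The second gives \eqref{ind1} directly, since $g_k\le0$. The claim is proved.

\emph{Step 3: conclusion.} By induction $g_k=\min\{0,g_{-1}+c_0(\ell_0+\dots+\ell_k)\}$. Hence
$$
g_{L-1}+c_0\ell_L=\min\Big\{c_0\ell_L,\ \big(c_0p-2\pi\beta(1-p)\big)\Log+O(1)\Big\}\to+\infty,
$$
and $g_L=0$ for small $\e$. We apply \eqref{ind1} and \eqref{ind2} to the cluster of level $L$, and use \eqref{mono} and Lemma \ref{l:ball}(ii). It follows that $\GL(v_\e;B)-z\gamma^+_\e(B)$ is bounded below, and that it diverges if $z\ge2$.

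To prove \eqref{path}, choose nested clusters $c_L\supset\dots\supset c_0$ of positive degree and a point $y\in c_0$. Since $A_{2r_k,R_k/2}(y)\subset A_{c_k}$, Lemmas \ref{l:split} and \ref{l:glue}(i) and \eqref{mb} give
$$
\GL(\tilde v_\e;B)\ge\sum_{k=0}^Lm^+_\e(A_{2r_k,R_k/2}(y))\ge m_\e^+(A_{\e,1}(y))-2\pi\beta(1-p)\Log-C,
$$
and $p$ is arbitrarily close to $1$.

It remains to make the constant uniform when $z=1$. Since \eqref{G} is invariant under rescaling, we may take $B=B_1$. If no $C_0$ existed, we could find $\e_n\to0$, integrands satisfying \eqref{G}, and maps $v_n$ with $Jv_n\fla\pi\delta_0$ and $G\!L_{\e_n}(v_n;B_1)-\gamma^+_{\e_n}(B_1)\to-\infty$. This contradicts what we have just proved.
\end{proof}

By a \emph{core} in a ball $B$ with center $y$ we mean a competitor for $\gamma^\pm_\e(B)$ that is minimal up to $\e$, extended to $2B$ by $v^\pm_y$. Its energy in $2B$ is at most $\gamma_\e^\pm(B)+C$. Along a subsequence its Jacobian converges to $\pi\nu$, where $\nu\in X(2B)$ is supported in $\overline B$, $\nu(\overline B)=\pm1$ and $|\nu|(\overline B)\le\beta/\alpha$. In particular $\liminf\gamma^\pm_\e(B)/\Log\ge2\pi\alpha$.

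\begin{corollary}\label{c:first}
For every ball $B$,
\begin{equation}\label{two}
\inf_{y\in2B}m^\pm_\e(A_{\e,1}(y))-o(\Log)\le\gamma^\pm_\e(B)\le\inf_{y\in\frac14B}m^\pm_\e(A_{\e,1}(y))+C_B .
\end{equation}
If $\gamma^\pm_\e(B)/\Log\to c^\pm$ for every ball $B$, then $\GL(\cdot;\Omega)/\Log$ $\Gamma$-converges to $c^+\mu^+(\Omega)+c^-\mu^-(\Omega)$.
\end{corollary}

\begin{proof}
For the first inequality, apply \eqref{path} to a core, in a small ball around an atom of $\nu$ of sign $\pm$. The second follows from Lemma \ref{l:glue}(i) and \eqref{mono}.

The $\Gamma$-liminf inequality is Theorem \ref{tA}, applied around each $x_i$. For the upper bound we may assume $|z_i|=1$, by density. We place a core of the sign of $z_i$ in each $B_\rho(x_i)$, and extend to $\Omega$ by a fixed Lipschitz $\So$-valued map. Every limit of the Jacobians is within flat distance $C\rho$ of $\pi\mu$, so a diagonal argument concludes.
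\end{proof}

\section{Homogenization at bounded energy}\label{s:hom}

Let $f=\fq$ satisfy \eqref{P}, \eqref{G}, \eqref{H}. By \eqref{lip}, for $s,s'\in\So$ and $P\in\R^{2\times2}$,
\begin{equation}\label{lip2}
|f(y,s(\iota\xi+P))-f(y,s'(\iota\xi'+P))|\le C(|\xi|+|\xi'|+|P|)\big(|\xi-\xi'|+|s-s'|(|\xi'|+|P|)\big).
\end{equation}
In \eqref{hk} it suffices to use smooth compactly supported $\phi$ for which the mean of $|\nabla\phi|^2$ is at most $C|\xi|^2$. Hence $h_k$ is continuous. It is also two-homogeneous in $\xi$, and $\alpha|\xi|^2\le h_k\le\beta|\xi|^2$. We set $F(v;U):=\int_Uh_\kappa(v,j(v))\ud x$ for $v\in H^1(U;\So)$.

\begin{proposition}\label{p:hom}
Let $\e_n,\delta_n\to0$ with $\delta_n/\e_n\to\kappa\in[0,+\infty]$, and let $a_n\in\R^2$. Denote by $E_n$ the GL energy with coherence length $\e_n$ and integrand $f_n(x,M):=f(a_n+x/\delta_n,M)$. Let $U$ be bounded and open.
\begin{itemize}
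\item[(i)] If $E_n(v_n;U)\le C$ and $v_n\to v$ in $L^2(U)$, then $v\in H^1(U;\So)$ and $\liminf E_n(v_n;U)\ge F(v;U)$.
\item[(ii)] For every $v\in H^1(U;\So)$ there are $\phi_n\in C^\infty_c(U;\C)$, tending to $0$ uniformly, such that $E_n(ve^{\phi_n};U)\to F(v;U)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the identity $\nabla(ve^\phi)=e^\phi v(\iota j(v)+\nabla\phi)$ and the expansion $(1-e^{2\sigma})^2=4\sigma^2(1+O(\sigma))$.

\emph{Proof of {\rm(i)}.} Clearly $v\in H^1(U;\So)$. Fix $\tau$ and $V\Subset U$. In Lemma \ref{l:ball} with bounded $K_\e$ there are no balls $B^l$, so we may assume that $||v_n|-1|\le\tau$ in $V$. Since $\tau$ and $V$ are arbitrary, it suffices to prove $\liminf E_n(v_n;S)\ge(1-C\tau)F(v;S)$ for each coordinate square $S\subset V$. In $S$ we write $v_n=ve^{\phi_n}$, with $\phi_n=\sigma_n+\iota\varphi_n\rightharpoonup0$ in $H^1$. By \eqref{H},
$$
E_n(v_n;S)\ge(1-C\tau)\int_S\Big(f_n\big(x,e^{\iota\varphi_n}v(\iota j(v)+\nabla\phi_n)\big)+\frac{4\sigma_n^2}{\e_n^2}\Big)\ud x .
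$$
Let $\phi_n'$ be given by the decomposition lemma. Truncate its real part at $\pm T_n\e_n$, where $T_n\to+\infty$ so slowly that $T_n^2|\{\phi'_n\ne\phi_n\}|\to0$. The new sequence still tends weakly to $0$ and has equi-integrable squared gradients. It differs from $\phi_n$ on a set of vanishing measure, because $|\{|\sigma_n|>T_n\e_n\}|\le CT_n^{-2}$. Its potential term exceeds that of $\phi_n$ by at most $o(1)$. We may therefore assume that $|\nabla\phi_n|^2$ is equi-integrable, and then drop the factor $e^{\iota\varphi_n}$ by \eqref{lip2}.

Next we divide $S$ into small squares and replace $(v,j(v))$ by a constant $(s,\xi)\in\So\times\R^2$ in each of them. By \eqref{lip2} and equi-integrability, the error tends to $0$ with the mesh, uniformly in $n$. Cutting $\phi_n$ off near the boundary of each small square also produces an arbitrarily small error, and does not increase the potential term. We are thus reduced to proving
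\begin{equation}\label{cell}
\liminf_{n\to\infty}\int_{S'}\Big(f_n\big(x,s(\iota\xi+\nabla\phi_n)\big)+\frac{4\sigma_n^2}{\e_n^2}\Big)\ud x\ge|S'|\,h_\kappa(s,\xi)
\end{equation}
for a square $S'$ and for $\phi_n\in H^1_0(S';\C)$ with $|\nabla\phi_n|^2$ equi-integrable and $\int\sigma_n^2\le C\e_n^2$.

Extend $\phi_n$ by zero to a square $S_n\supset S'$ made of periodicity cells, with $|S_n|\to|S'|$. After rescaling, $\phi_n/\delta_n$ is admissible in \eqref{hk} for $k_n:=\delta_n/\e_n$. We have $h_{k_n}\ge h_0$, and $h_{k_n}\ge\min\{1,k_n^2/\kappa^2\}h_\kappa$ if $0<\kappa<+\infty$. This proves \eqref{cell} for finite $\kappa$.

Let now $\kappa=+\infty$. Fix $\eta\in(0,1)$, and let $L\subset Q$ be the complement of a concentric square, with $|L|=\eta$. We claim that there is $\theta>0$ with the following property. If $\phi=\sigma+\iota\varphi$ satisfies $\int_Q|\nabla\phi|^2\le1/\eta$ and $\int_Q\sigma^2\le\theta$, then some $\varphi'\in\varphi+H^1_0(Q)$ satisfies
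$$
\int_Qf(y,\iota s(\xi+\nabla\varphi'))\ud y\le\int_Qf(y,s(\iota\xi+\nabla\phi))\ud y+\eta+8\beta\int_L(|\xi|^2+|\nabla\phi|^2)\ud y .
$$
Otherwise there are counterexamples $\phi^m=\sigma^m+\iota\varphi^m$ which, up to additive imaginary constants, converge weakly to some $\iota\varphi$. Take $\zeta\in C_c^\infty(Q;[0,1])$ equal to $1$ on $Q\setminus L$. For $\varphi'=\zeta\varphi+(1-\zeta)\varphi^m$ the left-hand side is at most
$$
\int_Qf(y,\iota s(\xi+\nabla\varphi))\ud y+4\beta\int_L(|\xi|^2+|\nabla\varphi|^2+|\nabla\varphi^m|^2)\ud y+o(1).
$$
By weak lower semicontinuity the inequality holds for large $m$, a contradiction.

We apply the claim, rescaled, in each cell of $S_n$ where its assumptions hold. The other cells have total area at most $C\eta+C\e_n^2/(\theta\delta_n^2)=C\eta+o(1)$, and in them we keep $\varphi_n$. The result is a purely imaginary test function for $h_\infty(s,\xi)$. Its energy exceeds the integral in \eqref{cell} by at most $C\eta+o(1)$, plus the integral of $C(|\xi|^2+|\nabla\phi_n|^2)$ over a set of area $C\eta+o(1)$. By equi-integrability, \eqref{cell} follows as $\eta\to0$.

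\emph{Proof of {\rm(ii)}.} Approximate $(v,j(v))$ in $L^2(U)$ by a step function with values $(s_i,\xi_i)$ on finitely many disjoint squares $S_i\Subset U$ that almost fill $U$. Let $\phi^i$ be smooth, compactly supported and almost optimal for $h_\kappa(s_i,\xi_i)$, and extend it periodically. Set $\phi_n(x):=\delta_n\phi^i(a_n+x/\delta_n)$ on those period squares of this function that lie in $S_i$, and $\phi_n:=0$ elsewhere. On $S_i$ the functions $|\nabla\phi_n|^2$ converge weakly$^*$ in $L^\infty$ to a constant not larger than $C|\xi_i|^2$. By \eqref{lip2} and periodic averaging, $\limsup E_n(ve^{\phi_n};U)$ exceeds $F(v;U)$ by an arbitrarily small amount. A diagonal argument and (i) conclude the proof.
\end{proof}

\section{Periodic media: the logarithmic scaling}

\begin{lemma}\label{l:per}
In a periodic medium, $\gamma^\pm_\e(B)=\gamma_\e^\pm+O(1)$ for every ball $B$.
\end{lemma}

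\begin{proof}
Let $B$ and $B'$ be two balls, and take cores in $B$. Along a subsequence, Theorem \ref{tA} applies in a small ball $B''$ around an atom of $\nu$ of sign $\pm$, and gives $\gamma_\e^\pm(B'')\le\gamma^\pm_\e(B)+C$. A translate of $B''$ by a vector of $\delta_\e\Z^2$ lies in $\frac12B'$. By \eqref{mono}, $\gamma_\e^\pm(B')\le\gamma^\pm_\e(B)+C$. Since the initial sequence is arbitrary, $\gamma^\pm_\e(B')-\gamma^\pm_\e(B)$ is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}{\rm(i)}]
The lower bounds follow from Theorem \ref{tA} and Lemma \ref{l:per}. Since $\gamma^\pm_\e\to+\infty$, they imply that the limit measure of a sequence of cores has the form $\nu=\pm\delta_a$.

Let $|z_i|=1$ for all $i$, and fix a small $r$. For each $i$ take cores of the sign of $z_i$ in $B_r$, concentrating at some $a_i\in\overline B_r$ along a subsequence. Translate them by vectors of $\delta_\e\Z^2$ that tend to $x_i-a_i$. The translated balls are well separated and contained in $\Omega$, so their boundary data extend to uniformly Lipschitz $\So$-valued maps on the rest of $\Omega$. The resulting Jacobians tend to $\pi\mu$. The energy is at most $\mu^+(\Omega)\gamma^+_\e+\mu^-(\Omega)\gamma_\e^-+C$, with $C$ independent of the subsequence.
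\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
\emph{Proof of {\rm(i)}.} Set $\bar\e:=\max\{\e,\delta_\e\}$. Fix $R>1$, and let $M^\pm(R)$ be the infimum in the definition of $\psi^\pm(h_\kappa)$. By \eqref{H}, rescaling $A_{r,Rr}(y)$ to $A_{1,R}(0)$ turns $(\e,\delta_\e)$ into $(\e/r,\delta_\e/r)$, and preserves their ratio. Proposition \ref{p:hom} and the stability of the degree then show that
$$
m_\e^\pm(A_{r,Rr}(y))\to M^\pm(R)\qquad\text{uniformly for }y\in\R^2\text{ and }r\ge\bar\e|\log\bar\e| .
$$
Divide $A_{\bar\e,1}(y)$ into annuli of ratio $R$. By Lemma \ref{l:glue}(i), each junction produces an error bounded independently of $R$. Letting $\e\to0$ and then $R\to+\infty$, we obtain, uniformly in $y$,
\begin{equation}\label{macro}
m^\pm_\e(A_{\bar\e,1}(y))=\big(\psi^\pm(h_\kappa)+o(1)\big)|\log\bar\e| .
\end{equation}
By \eqref{two} and periodicity, $\gamma^\pm_\e=\inf_ym_\e^\pm(A_{\e,1}(y))+o(\Log)$. If $\delta_\e\le\e$, this proves (i). Otherwise we split the annulus at radius $\delta_\e$ and rescale $A_{\e,\delta_\e}(y)$ to $A_{\eta,1}(y/\delta_\e)$, where $\eta=\e/\delta_\e$. Applied to the unscaled medium and to $B_4$, estimate \eqref{two} gives
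\begin{equation}\label{micro}
\Sigma^\pm(\eta)=\inf_ym_\eta^\pm(A_{\eta,1}(y))+o(|\log\eta|)\qquad\text{as }\eta\to0,
\end{equation}
while both quantities are bounded when $\eta$ stays away from $0$. Thus (i) follows.

\emph{Proof of {\rm(ii)}.} If $c^\pm$ exist, we apply Lemma \ref{l:per} and Corollary \ref{c:first}. Conversely, $c^\pm$ always exist along subsequences, and they are the values of the $\Gamma$-limit at $\pm\delta_x$.

\emph{Proof of {\rm(iii)}.} If $\lambda=1$, then $\Sigma^\pm(\e/\delta_\e)=o(\Log)$. If $f$ is continuous, then by \eqref{G} and \eqref{H} we have $f(y,\cdot)\le(1+\omega(|y-y'|))f(y',\cdot)$ for a modulus of continuity $\omega$, and the same holds for $\fq$. So on $A_{\eta,r}(y)$ we can freeze the integrand at $y$, up to a factor $1+\omega(r)$. For the frozen integrand, \eqref{hk} equals $h^y$ by quasiconvexity. Hence \eqref{macro} gives $m^\pm_\eta(A_{\eta,1}(y))/|\log\eta|\to\psi^\pm(h^y)$. The convergence is uniform in $y$, by the same comparison and compactness. We conclude by \eqref{micro}.
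\end{proof}

\begin{remark}\label{r:dir}
Let $\Omega$ be smooth and simply connected, and let $v_\e$ minimize the energy up to $O(1)$ with a smooth $\So$-valued boundary datum of degree $d\ne0$ and sign $\pm$. The construction above gives $\GL(v_\e;\Omega)\le|d|\gamma^\pm_\e+C$. Extend $v_\e$ to a larger domain by a fixed smooth $\So$-valued map. By Theorem \ref{tC}(i), the limit vorticity consists of exactly $|d|$ distinct points of $\overline\Omega$, each of degree $\pm1$. This applies in particular to homogeneous anisotropic energies satisfying \eqref{G}, whatever the size of the anisotropy and the sign of $d$; compare \cite{GMS}.
\end{remark}

\begin{example}[A critical regime]\label{x:crit}
Let $f(y,M)=|M|^2+\cos(2\pi y_1)\det M$. This is a positive quadratic form, invariant under $M\mapsto sM$. The determinant vanishes for $\So$-valued maps, so the core-radius limit is $2\pi|\mu|(\Omega)$. By convexity, in \eqref{hk} we may use $1$-periodic functions of $y_1$ alone. Then $\operatorname{Im}\phi$ is constant, and $\sigma=\operatorname{Re}\phi$ minimizes
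$$\int_0^1\big((\sigma')^2+\xi_2\cos(2\pi y_1)\sigma'+4k^2\sigma^2\big)\ud y_1 .$$
The minimizer is a multiple of $\sin(2\pi y_1)$, and we find $h_k(\xi)=\xi_1^2+\big(1-\frac{\pi^2}{8(\pi^2+k^2)}\big)\xi_2^2$. For $\delta_\e/\e\to\kappa<+\infty$ the $\Gamma$-limit of $\GL/\Log$ is therefore
$$
2\pi\sqrt{1-\frac{\pi^2}{8(\pi^2+\kappa^2)}}\ |\mu|(\Omega).
$$
\end{example}

\begin{example}[Nonexistence of the limit]\label{x:non}
Let $r_0=\frac12$, and let $r_i$ decrease to $0$ with $\log r_{i+1}/\log r_i\to+\infty$. Put $K(r)=2$ if $r_{2i+1}<r<r_{2i}$ for some $i$, and $K(r)=1$ otherwise. With $e_r,e_\theta$ the polar frame, extend periodically from $(-\frac12,\frac12)^2$ the integrand
$$f(y,M)=K(|y|)|Me_r|^2+K(|y|)^{-1}|Me_\theta|^2 .$$
For $\eta=r_{2i+1}$, a standard vortex at the origin gives $\Sigma^+(\eta)\le(\pi+o(1))|\log\eta|$.

Let now $\eta=r_{2i}$. Consider the homeomorphism $\Phi$, with $\Phi-\mathrm{id}$ periodic, that acts on the radius by $r\Phi'(r)=\Phi(r)/K(r)$ and equals the identity for $r\ge\frac12$. It transforms $\int f$ into the Dirichlet integral. For $r\ge\eta$ we have $|\nabla\Phi|\le C\Phi(r)/r\le Cr_{2i-1}^{-1/2}=\eta^{-o(1)}$, and in particular $\Phi(\eta)\le\eta^{1-o(1)}$. So $\Phi$ maps every ball of radius $\eta$ to a set of diameter at most $\eta^{1-o(1)}$. It follows that $m^+_\eta(A_{\eta,1}(y))\ge(2\pi(1-\tau)^2-o(1))|\log\eta|$, uniformly in $y$. By \eqref{micro}, $\Sigma^+(\eta)/|\log\eta|$ has no limit as $\eta\to0$. Thus there is no $\Gamma$-limit for $\delta_\e=\e^\lambda$ with $0<\lambda<1$.
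\end{example}

\section{The renormalized energy}\label{s:ren}

In this section $h_\kappa(s,\xi)=h(\xi)$. Being a $\Gamma$-limit, $F$ is lower semicontinuous, so $h$ is convex and $\Nn$ is a norm. Comparison with balls inside and outside $D_1$, together with Lemma \ref{l:per}, gives $\hat\gamma^\pm_\e=\gamma_\e^\pm+O(1)$.

We use the bi-Lipschitz polar coordinates $(r,\vartheta)$, with $r=\Nn(x)$. In them
$$
\mathrm dx=\frac{2\pi}\psi\,r\ud r\ud\vartheta,\qquad \partial_\vartheta u=\frac{2\pi}\psi\,r\,\nabla u\cdot(\nabla\Nn)^\perp .
$$
Since $\Nn$ is a norm, $|\xi\cdot(\nabla\Nn)^\perp|\le\Nn(\xi^\perp)=h(\xi)^{1/2}$. Hence every $v=e^{\iota(\pm\vartheta+\varphi)}$ satisfies
\begin{equation}\label{cal}
F(v;D_R\setminus D_r)\ge\psi\log\frac Rr+\frac\psi{2\pi}\int_r^Rq_v(t)\frac{\mathrm dt}t,\qquad q_v(t):=\int_0^{2\pi}|\partial_\vartheta\varphi(t,\vartheta)|^2\ud\vartheta,
\end{equation}
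with equality if $\varphi$ is constant.

It follows that the expression defining $\W(v)$ increases as $\rho$ decreases, and that $\mathbb W(\mu)$ is finite. If $\W(v)<+\infty$, then $\int_0q_v(t)\ud t/t<+\infty$ around each $x_i$. Given finitely many such maps, we can therefore choose a sequence of radii $\rho\to0$ along which all the $q_v(\rho)$ tend to $0$. We call these radii \emph{good}.

\begin{lemma}\label{l:conn}
Let data $e^{\iota(\pm\vartheta+\varphi_1)}$ on $\partial D_r$ and $e^{\iota(\pm\vartheta+\varphi_2)}$ on $\partial D_R$ be given, with $R>4r$ and $q_i:=\|\partial_\vartheta\varphi_i\|_2^2\le1$. They are the traces of an $\So$-valued map $w$ with
$$F(w;D_R\setminus D_r)\le\psi\log\frac Rr+C(\sqrt{q_1}+\sqrt{q_2})+o(1),$$
where $o(1)\to0$ as $R/r\to+\infty$, uniformly in the data.
\end{lemma}

\begin{proof}
We may assume that the mean $c_i$ of $\varphi_i$ lies in $[0,2\pi)$. In $D_{2r}\setminus D_r$ and in $D_R\setminus D_{R/2}$ we interpolate linearly between $\varphi_i$ and $c_i$. Since $h$ is locally Lipschitz and two-homogeneous, this costs at most $\psi\log2+C\sqrt{q_i}$.

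In between we use the phase $\pm\vartheta+c_1+t\log(\Nn/2r)$, where $t=(c_2-c_1)/L$ and $L=\log(R/4r)$. Its energy is $LG(t)$, with
$$G(t):=\int_{D_e\setminus D_1}h(\pm\nabla\vartheta+t\nabla\log\Nn)\ud x .$$
The function $h$ is differentiable at the points of almost every ray, so $G$ is differentiable at $0$. By \eqref{cal}, $G$ is minimal at $0$. Thus $LG(t)=L\psi+L\,o(1/L)$.
\end{proof}

\begin{lemma}\label{l:join}
Let $D=D_\rho(y)\Subset U$. Let $v_\e\in H^1(D;\C)$ have bounded energy in $D\setminus\overline D_{\rho/2}(y)$, and converge there to $v$ in $L^2$. Let $w\in H^1(U\setminus\overline D;\So)$ have the same trace as $v$ on $\partial D$. Then there are $\hat v_\e\in H^1(U;\C)$, equal to $v_\e$ in $D_{\rho/2}(y)$ and to $w$ near $\partial U$, such that
$$
\limsup_{\e\to0}\big(\GL(\hat v_\e;U)-\GL(v_\e;D)\big)\le F(w;U\setminus D).
$$
The same holds for finitely many sets $D$ with disjoint closures.
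\end{lemma}

\begin{proof}
Extend $w$ by $v$ to a thin collar $T\subset D$ along $\partial D$, and let $w_\e$ be the recovery sequence of Proposition \ref{p:hom}(ii) for the extended map. By Lemma \ref{l:ball}, we can modify $v_\e$ in $T$, at a cost $o(1)$, so that $||v_\e|-1|\le\tau$ in a smaller ring $T'\Subset T$. There $v_\e/w_\e\rightharpoonup1$ in $H^1$, so that $v_\e=w_\e e^{\chi_\e}$ with $\chi_\e\rightharpoonup0$.

Divide $T'$ into $N$ concentric layers, and choose one in which the energies of $v_\e$ and $w_\e$ are at most $C/N$. Take $v_\e$ inside this layer, $w_\e$ outside it, and $w_\e e^{\zeta\chi_\e}$ in it, where $\zeta$ is a cut-off function. The modulus of the last map lies between $|v_\e|$ and $|w_\e|$, so its energy in the layer is at most $C/N+o(1)$. The $\limsup$ is then at most $F(w;U\setminus D)+F(v;T)+C/N$. We let $N\to+\infty$, shrink $T$, and diagonalize.
\end{proof}

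\begin{proof}[Proof of Theorem \ref{tC}{\rm(ii)}]
Write $\hat\gamma^i_\e$ and $\gamma^i_\e(B)$ for the quantities with the sign of $z_i$. We pass to a subsequence along which $\GL(v_\e;\Omega)-\sum_i\hat\gamma^i_\e$ tends to its $\liminf$, which we may assume to be less than $+\infty$.

\emph{Step 1: compactness.} Fix $c>0$ with $B_{3c}\subset D_1$. We build a competitor for $\hat\gamma^i_\e$ as follows. Translate a core of $B_{c\rho}(x_i)$ into $B_{2c\rho}$ by a vector of $\delta_\e\Z^2$. Connect it to $e^{\iota z_i\vartheta}$ on $\partial D_\rho$ at a bounded cost. In $D_1\setminus\overline D_\rho$ use the recovery sequence for $e^{\iota z_i\vartheta}$. This gives
$$
\hat\gamma^i_\e\le\gamma^i_\e(B_{c\rho}(x_i))+\psi|\log\rho|+C+o(1),
$$
with $C$ independent of $\rho$. The constant $C_0$ of Theorem \ref{tA} is independent of $\rho$ as well. Hence
$$
\limsup_{\e\to0}\GL(v_\e;\Omega_\rho)\le n\psi|\log\rho|+C\qquad\text{for all small }\rho .
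$$
Along a subsequence, $v_\e\rightharpoonup v$ in each $H^1(\Omega_\rho)$. Testing $\operatorname{curl}j(v_\e)=2Jv_\e$ with functions that are constant near $x_i$, we see that $v$ has degree $z_i$ around $x_i$. By Proposition \ref{p:hom}(i), $\W(v)<+\infty$.

\emph{Step 2: the energy of the cores.} Let $x_i^\e\in\delta_\e\Z^2$ tend to $x_i$, and let $\rho$ be good for $v$. By Lemma \ref{l:conn}, we can connect the trace of $v(\cdot+x_i)$ on $\partial D_\rho$ to $e^{\iota z_i\vartheta}$ on $\partial D_1$ with energy $\psi|\log\rho|+o_\rho(1)$, where $o_\rho(1)\to0$ as $\rho\to0$. Lemma \ref{l:join}, applied to $v_\e(\cdot+x_i^\e)$, then gives
$$
\liminf_{\e\to0}\big(\GL(v_\e;D_\rho(x^\e_i))-\hat\gamma^i_\e\big)\ge-\psi|\log\rho|-o_\rho(1).
$$
By Proposition \ref{p:hom}(i), the $\liminf$ of the energy outside the sets $D_\rho(x_i^\e)$ is at least $F(v;\Omega_\rho)$. Summing and letting $\rho\to0$, we get the lower bound $\W(v)\ge\mathbb W(\mu)$.
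\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}{\rm(iii)}]
\emph{Step 1: optimal cores.} Let $v^\pm_\e$ be competitors for $\hat\gamma^\pm_\e$ that are minimal up to $\e$. Extend them to $D_2$ by the recovery sequence for $e^{\pm\iota\vartheta}$, so that
\begin{equation}\label{core1}
\GL(v_\e^\pm;D_2)\le\hat\gamma^\pm_\e+\psi\log2+o(1).
\end{equation}
By Theorem \ref{tC}(i), along a subsequence $Jv^\pm_\e\fla\pm\pi\delta_{a}$ for some $a=a^\pm\in\overline D_1$. By Step 1 of the previous proof, with $\Omega=D_2$, the maps $v^\pm_\e$ converge to a map $v^\pm$ with $\W(v^\pm)<+\infty$, and $v^\pm=e^{\pm\iota\vartheta}$ outside $D_1$.

We claim that $\W(v^\pm)\ge\psi\log2$. Suppose not, and apply Lemma \ref{l:conn} inside a small good radius. We obtain $r,c>0$ and a map on $D_2\setminus D_r(a)$ with energy at most $\psi\log\frac2r-c$, equal to $e^{\pm\iota\vartheta}$ on $\partial D_2$ and to $e^{\pm\iota\vartheta(\cdot-a)}$ on $\partial D_r(a)$.

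Since $F$ is invariant under translations and dilations, we can insert a rescaled copy of this map in the hole, and iterate. With $N$ copies the hole is $D_{2(r/2)^N}(a_N)$, for some $a_N\in D_2$. After extending by $e^{\pm\iota\vartheta}$ to $D_6\supset D_4(a_N)$, the energy is at most $N\psi\log\frac2r-Nc+\psi\log3$. By \eqref{cal}, centered at $a_N$, it is at least $N\psi\log\frac2r$. This is impossible for large $N$, and the claim follows.

By \eqref{core1}, Proposition \ref{p:hom}(i) and the claim,
\begin{equation}\label{core2}
\limsup_{\e\to0}\big(\GL(v^\pm_\e;D_\rho(a))-\hat\gamma_\e^\pm\big)\le\psi\log2-F(v^\pm;D_2\setminus D_\rho(a))\le-\psi|\log\rho|+o_\rho(1).
\end{equation}

\emph{Step 2: the recovery sequence.} Let $w$ be admissible for $\mathbb W(\mu)$, with $\W(w)<+\infty$. Let $\rho'$ be good for $w$, and let $\rho\ll\rho'$ be good for $v^+$ and $v^-$. In $D_\rho(x_i)$ we place the core of Step 1 with the sign of $z_i$, translated by vectors of $\delta_\e\Z^2$ that tend to $x_i-a^\pm$. The bound \eqref{core2} persists, because its middle term is continuous in $\rho$.

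In $D_{\rho'}(x_i)\setminus D_\rho(x_i)$ we connect the limit of the translated core to $w$ by Lemma \ref{l:conn}. Lemma \ref{l:join} then provides maps $\hat v_\e$ on $\Omega$ such that
\begin{align*}
\limsup_{\e\to0}\Big(\GL(\hat v_\e;\Omega)-\sum_i\hat\gamma^i_\e\Big)&\le-n\psi|\log\rho|+n\psi\log\frac{\rho'}\rho+F(w;\Omega_{\rho'})+o(1)\\
&\le\W(w)+o(1),
\end{align*}
where $o(1)\to0$ as first $\rho\to0$ and then $\rho'\to0$. These maps coincide with the cores near the points $x_i$ and have bounded energy away from them. Hence $J\hat v_\e\fla\pi\mu$. We conclude by taking the infimum over $w$ and diagonalizing.
\end{proof}

\section{Random media}

\begin{proof}[Proof of the first assertion of Theorem \ref{tD}]
After rescaling we may assume that the range of dependence is at most one. Let $\underline a$ denote the essential infimum. For a square $S$, let $\mathcal E(S,\xi)$ be the minimum of $|S|^{-1}\int_Sa|\nabla u|^2$ among functions with $u=\xi\cdot x$ on $\partial S$. Put $S_m:=(-3^m/2,3^m/2)^2$. By \cite[Theorem 2.4]{AKM}, for each $t>0$ there is $c>0$ such that, for large $m$,
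$$
\mathbb P\Big(\sup_{|\xi|\le1}|\mathcal E(S_m,\xi)-\langle\A\xi,\xi\rangle|>t\Big)\le2\exp(-c3^m).
$$
By stationarity and the Borel--Cantelli lemma, almost surely $\mathcal E(z+S_m,\xi)\to\langle\A\xi,\xi\rangle$ uniformly for $z\in\Z^2$ with $|z|\le3^{mk}$, for every $k\in\mathbb N$.

Now let $r_n\to+\infty$, and let $|y_n|$ be bounded by a power of $r_n$. Any $\Gamma$-limit of $\int a(y_n+r_nx)|\nabla u|^2$ is a quadratic integral functional, whose density is determined by its Dirichlet minima on small squares \cite{DM}. So this limit is $\int\langle\A\nabla u,\nabla u\rangle$.

Fix $\theta\in(0,1)$ and set $\bar\e:=\max\{\e,\delta_\e^{1-\theta}\}$. The preceding convergence applies to all annuli of fixed ratio with bounded center and radius in $[\bar\e,1]$. Moreover $|\nabla(\varrho e^{\iota u})|\ge(1-\tau)|\nabla u|$ for admissible maps. Arguing as for \eqref{macro}, we get, uniformly for bounded $y$,
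\begin{equation}\label{ran}
2\pi(1-\tau)^2\sqrt{\det\A}-o(1)\le\frac{m^\pm_\e(A_{\bar\e,1}(y))}{|\log\bar\e|}\le2\pi\sqrt{\det\A}+o(1).
\end{equation}
For every $y$, the remaining annulus satisfies $m_\e^\pm(A_{\e,\bar\e}(y))\ge2\pi(1-\tau)^2\underline a\log(\bar\e/\e)$.

For the matching upper bound, fix $t>0$. By the Lebesgue differentiation theorem and Fubini's theorem, there are $y_0\in Q$ and $r_0>0$ such that the event
$$
\int_{B_r(y_0)}(a-\underline a)\ud y\le tr^2\quad\text{for all }r\le r_0
$$
has positive probability. By the ergodic theorem, almost surely, for every ball $B$ and all small $\e$ the same property holds at some point $y_0+z$, with $z\in\Z^2$ and $y:=\delta_\e(y_0+z)\in\frac14B$. We test with $v_y^\pm$, sum over dyadic annuli below the scale $\delta_\e$, and use $a\le\beta$ above it. This gives
$$
m^\pm_\e(A_{\e,\bar\e}(y))\le2\pi\underline a\log(\bar\e/\e)+C(t+\theta)\Log+O(1).
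$$
Combine these bounds with \eqref{ran}, Lemma \ref{l:glue}(i) and \eqref{two}, and let $\tau,\theta,t\to0$ along sequences. We obtain $\gamma^\pm_\e(B)/\Log\to2\pi(\lambda\sqrt{\det\A}+(1-\lambda)\underline a)$ for every ball $B$. Corollary \ref{c:first} concludes the proof.
\end{proof}

The following example proves the last assertion of Theorem \ref{tD}.

\begin{example}
Let $\alpha<\beta$, and choose $q<1$ and $p>2$ with $\frac\beta{\alpha+\beta}<q<\frac2p$. Consider a Poisson process of discs whose independent radii satisfy $\mathbb P(r>t)=t^{-p}$ for $t\ge1$. Choose the intensity so that their union has volume fraction $\frac12$. Let $a=\alpha$ on this union and $a=\beta$ elsewhere. This field is stationary and ergodic, and $\sqrt{\det\A}\ge\frac{2\alpha\beta}{\alpha+\beta}$ by the harmonic mean bound.

Given a ball $B$, the number of discs with center in $\delta^{-1}B$ and radius larger than $\delta^{-q}$ is a Poisson variable whose mean has order $\delta^{pq-2}$. By the Borel--Cantelli lemma along dyadic values of $\delta$, almost surely such a disc exists for every $B$ and all small $\delta$. Take $\delta_\e=\e^\lambda$ with $\lambda\in(0,1]$, and place a standard vortex at the center of the rescaled disc, whose radius exceeds $\e^{\lambda(1-q)}$. Then the $\Gamma$-limsup of $\GL/\Log$ at a vortex of degree one is at most
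$$
2\pi\big(\alpha+\lambda(1-q)(\beta-\alpha)\big)<2\pi\Big(\lambda\frac{2\alpha\beta}{\alpha+\beta}+(1-\lambda)\alpha\Big),
$$
and it is therefore strictly smaller than \eqref{old}.
\end{example}

\end{document}
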